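\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Maximum volume polytopes with ten and thirty-two vertices]
{Short proofs for the maximum volume polytopes with ten and thirty-two vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoehner recently proved that a gyroelongated square bipyramid is the unique polytope of maximum volume with ten vertices on $\Sp$. We give a short, self-contained proof, which needs neither Wimmer's combinatorial reduction nor a list of graphs. Seven tangent planes exclude at once all triangulations with a vertex of degree at least six, and the remaining case follows from an inequality for a single spherical triangle. The concavity on which the method rests comes from a factorization of the Hessian. We also reprove Hoehner's theorem on thirty-two vertices, using four tangent planes in place of thirty-five. Both proofs include the equality cases.
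\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\mathcal P_N$ for the family of convex polytopes in $\R^3$ that have at most $N$ vertices, all on the unit sphere $\Sp$. It is an old problem to find the members of $\mathcal P_N$ of largest volume.

The cases $N=4,6,12$ follow from an inequality of L.~Fejes T\'oth \cite{Toth}, and Berman and Hanes \cite{BH} settled $N\leq 8$. Wimmer \cite{Wimmer} narrowed the search to one combinatorial type for $N=9$ and to two for $N=10$, and he found the best polytope within one type for $N=32$. Hoehner and Ledford \cite{HL} completed the case $N=9$, and Hoehner \cite{Hoehner} completed the cases $N=10$ and $N=32$.

The purpose of this paper is to give simpler proofs of these last two theorems. The results of \cite{Hoehner} on combinatorial types for other values of $N$ are not treated here. For $0<h<1$, let $P(h)$ be the convex hull of the poles $(0,0,\pm1)$ and the eight points
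\[
v_j(h)=\Big(\sqrt{1-h^2}\cos\big(\tfrac\pi8+\tfrac{j\pi}4\big),\ \sqrt{1-h^2}\sin\big(\tfrac\pi8+\tfrac{j\pi}4\big),\ (-1)^jh\Big),\qquad j\in\mathbb Z/8\mathbb Z .
\]

\begin{theorem}[{\cite[Theorem 1.1]{Hoehner}}]\label{thm:10}
Put $h_*=\frac{\sqrt{10+6\sqrt2}-1}{3(1+\sqrt2)}$. Every $P\in\mathcal P_{10}$ satisfies
\[
\vol(P)\leq V_*:=\tfrac43(1-h_*^2)\big(1+(1+\sqrt2)h_*\big)=2.218711\ldots,
\]
with equality exactly when $P$ is an orthogonal image of the gyroelongated square bipyramid $P(h_*)$.
\end{theorem}

Next, let $Q$ be the inscribed pentakis dodecahedron. Its vertices are those of a regular icosahedron inscribed in $\Sp$, together with the twenty normalized facet centers.

\begin{theorem}[{\cite[Theorem 1.4]{Hoehner}}]\label{thm:32}
Every $P\in\mathcal P_{32}$ satisfies
\[
\vol(P)\leq V_{32}:=\tfrac23\sqrt{10(5-\sqrt5)},
\]
with equality exactly when $P$ is an orthogonal image of $Q$.
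\end{theorem}

\subsection{Overview of the methods}

We keep the tangent plane method of \cite{Hoehner}. The volume of the cone over a facet is a concave function of three spherical angles, and its tangent planes can be summed because the angles at each vertex add up to $2\pi$. Averaging over the projected facets goes back to Fejes T\'oth \cite{Toth}; for related arguments in hyperbolic space, see Rivin \cite{Rivin} and Abrosimov and Ogarko \cite{AO}. We make three changes.

First, the concavity occupies an appendix in \cite{Hoehner}. Here it is read off from a formula for the Hessian (Lemma \ref{lem:concave}), which follows from the well-known derivative of the cosine law; see Luo \cite{Luo}.

Second, we assign coefficients to vertices according to the \emph{rank} of their degrees, so that two or three classes of vertices cover every degree sequence. For $N=10$, this replaces both Wimmer's reduction and the exclusion of the competitor that it leaves. For $N=32$, it replaces thirty-four numerical supporting points by three. The idea of using a facial bound that is a sum of three vertex terms comes from \cite[Section 7]{Hoehner}, and our ten-vertex coefficients are adapted from those used for a single graph in \cite[Section 4.1]{Hoehner}.

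Third, the last ten-vertex type is optimized in \cite{Hoehner} by expanding a cubic form in eight vectors, estimating it by singular values, and solving a two-variable problem. We use an inequality for one triangle instead (Lemma \ref{lem:belt}). Besides the area, it involves one side length, which is the information lost by a bound in terms of angle sums alone.

The only numerical work is the evaluation of a few explicit triangles, for which a pocket calculator is enough. Sections \ref{sec:background} and \ref{sec:lemmas} contain the common tools, Sections \ref{sec:10} and \ref{sec:32} prove the two theorems, and the appendix records intermediate values.

\section{Background and notation}\label{sec:background}

A \emph{triangle} is a spherical triangle with linearly independent vertices $p_1,p_2,p_3\in\Sp$. Its angle at $p_i$ is $\alpha_i$, and its area is $\omega=\alpha_1+\alpha_2+\alpha_3-\pi$. For $\{i,j,k\}=\{1,2,3\}$, put
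\[
u_i=\langle p_j,p_k\rangle,\qquad s_i=\sqrt{1-u_i^2},\qquad
G=\begin{pmatrix}1&u_3&u_2\\u_3&1&u_1\\u_2&u_1&1\end{pmatrix},\qquad
D=|\det(p_1,p_2,p_3)|.
\]
The tetrahedron spanned by $p_1,p_2,p_3$ and the origin $o$ has volume $D/6$. We use the classical formulas
\begin{gather}
D^2=\det G=1-u_1^2-u_2^2-u_3^2+2u_1u_2u_3,\qquad
\cot\alpha_i=\frac{u_i-u_ju_k}{D},\label{eq:cos}\\
\sin\alpha_i=\frac{D}{s_js_k},\qquad
u_i=\frac{\cos\alpha_i+\cos\alpha_j\cos\alpha_k}{\sin\alpha_j\sin\alpha_k}.\label{eq:dual}
\end{gather}
The triple $u$ ranges over the open set $\mathcal U=\{u\in(-1,1)^3:\det G>0\}$. The triple $\alpha$ ranges over the open tetrahedron $\mathcal A$ defined by $\omega>0$ and the three inequalities $\alpha_j+\alpha_k-\alpha_i<\pi$. Each triple is a smooth function of the other.

If triangles $T$ tile $\Sp$, then their tetrahedra have disjoint interiors. Hence the convex hull $P$ of their vertices satisfies
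\begin{equation}\label{eq:tiling}
6\vol(P)\geq\sum_T D(T).
\end{equation}

\section{Lemmas}\label{sec:lemmas}

\subsection{Reduction to a triangulation of the sphere}\label{subsec:reduction}

Adding a new point of $\Sp$ to a full-dimensional inscribed polytope strictly increases its volume. Thus, for each theorem, it suffices to show that the stated polytope has at least the stated volume, and that any $P$ with exactly $N$ vertices and at least that volume gives equality and has the stated form.

Such a $P$ contains $o$ in its interior, since otherwise it would lie in a half-ball, of volume $2\pi/3<V_*<V_{32}$. Cut any nontriangular facets into triangles by diagonals, and project radially. We obtain a simplicial triangulation $\T$ of $\Sp$ for which \eqref{eq:tiling} is an equality. By Euler's formula, it has $2N-4$ triangles, and its degrees add up to $6N-12$. The neighbors of a vertex form a cycle, called its \emph{link}.

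\subsection{Concavity of the cone volume}

\begin{lemma}\label{lem:concave}
As a function of $\alpha\in\mathcal A$, the quantity $D$ is strictly concave, and its partial derivatives are $g_i:=u_i+u_ju_k$.
\end{lemma}

\begin{proof}
Differentiating the second formula in \eqref{eq:dual} and using the first, we get
\[
\frac{\partial u_i}{\partial\alpha_i}=-\frac{\sin\alpha_i}{\sin\alpha_j\sin\alpha_k}=-\frac{s_i^2}{D},\qquad
\frac{\partial u_i}{\partial\alpha_j}=-\frac{\cos\alpha_k+\cos\alpha_i\cos\alpha_j}{\sin^2\alpha_j\sin\alpha_k}=-\frac{s_i^2u_k}{D}.
\]
With $S=\diag(s_1,s_2,s_3)$, this reads
\begin{equation}\label{eq:jacobian}
\partial u/\partial\alpha=-S^2G/D.
\end{equation}
Logarithmic differentiation of $D=s_js_k\sin\alpha_i$ now gives
\[
\partial D/\partial\alpha_i=2u_ju_k+D\cot\alpha_i=g_i.
\]
Since $\partial g/\partial u=G$, the Hessian of $D$ is $-GS^2G/D$. It is negative definite because $SG$ is invertible.
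\end{proof}

\subsection{Tangent planes and vertex labels}

The tangent plane of $D$ at a given triangle has slopes $g_1,g_2,g_3$ and intercept
\[
C:=D-g_1\alpha_1-g_2\alpha_2-g_3\alpha_3.
\]
Suppose that each vertex of $\T$ carries a label $X$, and that two numbers $c_X,\lambda_X$ are attached to each label. A \emph{test triangle} for the pattern of labels $XYZ$ is any triangle with
\begin{equation}\label{eq:test}
g_1\leq\lambda_X,\qquad g_2\leq\lambda_Y,\qquad g_3\leq\lambda_Z,\qquad C\leq c_X+c_Y+c_Z.
\end{equation}

\begin{lemma}\label{lem:labels}
Let $n_X$ be the number of vertices labeled $X$, and let $d_X$ be the sum of their degrees. If the pattern of each triangle of $\T$, in some order, has a test triangle, then
\[
6\vol(P)\leq\sum_X\big(d_Xc_X+2\pi n_X\lambda_X\big).
\]
In the case of equality, each triangle of $\T$ has the angles of its test triangle, and the latter satisfies $C=c_X+c_Y+c_Z$.
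\end{lemma}

\begin{proof}
Consider a triangle of $\T$ with pattern $XYZ$ and angles $\alpha$, and let $C,g$ belong to its test triangle. By Lemma \ref{lem:concave} and the positivity of the angles,
\[
D(\alpha)\leq C+\langle g,\alpha\rangle\leq(c_X+\lambda_X\alpha_1)+(c_Y+\lambda_Y\alpha_2)+(c_Z+\lambda_Z\alpha_3).
\]
When we sum over $\T$, a vertex $v$ labeled $X$ contributes $\deg(v)c_X+2\pi\lambda_X$. The last assertion follows from strict concavity.
\end{proof}

\section{Proof of Theorem \ref{thm:10}}\label{sec:10}

Let $P\in\mathcal P_{10}$ have ten vertices and $\vol(P)\geq V_*$. Its triangulation $\T$ has $16$ triangles and degree sum $48$.

\subsection{No vertex has degree six or more}\label{subsec:six}

Suppose that some vertex has degree at least $6$. Label it $H$. Among the other nine vertices, label three of smallest degree $L$, and the remaining six $M$. Then $d_H\geq6$ and $d_L\leq12$. Indeed, if $d_L\geq13$, then each vertex labeled $M$ has degree at least $5$, and the degree sum is at least $13+30+6>48$. Take
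\[
(\lambda_L,\lambda_M,\lambda_H)=(0.3444,\,0.456,\,0.559),\qquad
(c_L,c_M,c_H)=-(0.158,\,0.3135,\,0.4315).
\]
As only one vertex is labeled $H$, there are seven possible patterns. Table \ref{tab:10} gives a test triangle for each. The slope conditions in \eqref{eq:test} are checked by exact arithmetic from $g_i=u_i+u_ju_k$, and $C$ is computed from \eqref{eq:cos}.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|c}
$XYZ$ & $u$ (exact) & $C$ (rounded) & $c_X+c_Y+c_Z$\\
\hline
$LLL$ & $(0.27,\ 0.27,\ 0.27)$ & $-0.48959$ & $-0.4740$\\
$LLM$ & $(0.247,\ 0.247,\ 0.394)$ & $-0.63724$ & $-0.6295$\\
$LLH$ & $(0.228,\ 0.228,\ 0.507)$ & $-0.75365$ & $-0.7475$\\
$LMM$ & $(0.2,\ 0.38,\ 0.38)$ & $-0.78540$ & $-0.7850$\\
$LMH$ & $(0.1552,\ 0.3784,\ 0.5)$ & $-0.90342$ & $-0.9030$\\
$MMM$ & $(0.34,\ 0.34,\ 0.34)$ & $-0.94087$ & $-0.9405$\\
$MMH$ & $(0.312,\ 0.312,\ 0.46)$ & $-1.06632$ & $-1.0585$
\end{tabular}
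\medskip
\caption{Test triangles for ten vertices.}\label{tab:10}
\end{table}

Since $c_L>c_M>c_H$, Lemma \ref{lem:labels} gives
\begin{align*}
6\vol(P)&\leq12c_L+30c_M+6c_H+2\pi(3\lambda_L+6\lambda_M+\lambda_H)\\
&=8.6564\pi-13.89<13.305.
\end{align*}
This contradicts $6V_*>13.312$. Thus all degrees are at most $5$.

\subsection{Caps and belt}

The next fact is known; see, e.g., \cite[Section 6]{AO} for another argument when no vertex has degree $3$.

\begin{lemma}\label{lem:graph}
The triangulation $\T$ has two vertices $a_+,a_-$ of degree $4$, and all other vertices have degree $5$. The vertices $a_\pm$ are not adjacent and have no common neighbor.
\end{lemma}

\begin{proof}
The degree sum is $48$, so the degree sequence is $(5^9,3)$ or $(5^8,4^2)$. Consider a vertex $v$ whose link $x_1,\ldots,x_k$ consists of vertices of degree $5$. Let $x_ix_{i+1}y_i$, with $y_i\neq v$, be the second triangle on the edge $x_ix_{i+1}$. The link of $x_i$ is then $v,x_{i-1},y_{i-1},y_i,x_{i+1}$. It follows that
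\begin{equation}\label{eq:link}
y_{i-1},\ x_i,\ x_{i+1},\ y_{i+1}\quad\text{are consecutive in the link of }y_i.
\end{equation}

For the sequence $(5^9,3)$, let $v$ be the vertex of degree $3$. The link of $y_i$ has one further vertex $z_i$. Both $z_i$ and $z_{i+1}$ lie opposite $x_{i+1}$ across the edge $y_iy_{i+1}$. So all the $z_i$ equal one vertex $z$, whose link is $y_1,y_2,y_3$. Then $v$, $z$, the $x_i$ and the $y_i$ form a connected component with at most eight vertices, which is impossible.

Hence the sequence is $(5^8,4^2)$. If the last assertion fails, then $a_\pm$ and their neighbors account for at most nine vertices. Take $v$ outside this set, so that $k=5$. No degree is $3$, so \eqref{eq:link} shows that $y_{i-1},y_i,y_{i+1}$ are distinct for each $i$. Thus all five $y_i$ are distinct. Since there are only ten vertices, some $y_i$ is a neighbor of $v$. Its link consists of $v$ and the four vertices in \eqref{eq:link}, so $y_{i+1}$ is also a neighbor of $v$. By induction, all the $y_i$ are. Then $v$ and the $x_i$ form a component with six vertices, again a contradiction.
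\end{proof}

We call the eight triangles at $a_\pm$ \emph{caps}, and their sides opposite $a_\pm$ \emph{bases}. The bases form two disjoint $4$-cycles. The other eight triangles form the \emph{belt}. Each base lies in one cap and one belt triangle. No triangle contains two bases, because their common vertex would have degree $3$. Therefore each belt triangle contains exactly one base. We number the vertices of every triangle so that $p_2p_3$ is its base.

\subsection{The symmetric family}

Put $\sigma=1+\sqrt2$, so that $\sigma^2=2\sigma+1$. The points $v_j(h)$ span a square antiprism. Project it onto $\Sp$, and cut each square into four triangles at the pole it contains. This gives a tiling by eight congruent caps and eight congruent belt triangles, with the following data:
\begin{equation}\label{eq:family}
\begin{array}{c|c|c|c}
 & u & D & \omega\\
\hline
\text{cap} & (h^2,h,h) & 1-h^2 & \pi/2-2\arctan h\\
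\text{belt} & (h^2,w_h,w_h) & \sigma h(1-h^2) & 2\arctan h
\end{array}
\qquad w_h:=\frac{1-\sigma h^2}{\sqrt2}.
\end{equation}
Indeed, \eqref{eq:cos} gives the values of $D$, and shows that a cap has angles $(\pi/2,\beta,\beta)$ with $\cot\beta=h$. The two areas add up to $4\pi/8$. By \eqref{eq:tiling},
\[
\vol(P(h))\geq\tfrac43f(h),\qquad\text{where } f(h):=(1-h^2)(1+\sigma h).
\]
In particular, $\vol(P(h_*))\geq V_*$. Note also that $h_*$ is the positive root of $f'(h)=\sigma-2h-3\sigma h^2$.

\subsection{An inequality for one triangle}

Set
\[
w=w_{h_*},\qquad D_*=\sigma h_*(1-h_*^2),\qquad \mu=w+w^2,\qquad \nu=\frac{(w-h_*^2)D_*}{1-h_*^4}.
\]
For an arbitrary triangle, define
\[
F=D-\mu\omega-\nu u_1,
\]
and let $F_*$ be its value at $u=(h_*^2,w,w)$. To four decimals,
\[
h_*^2\approx0.2075,\quad w\approx0.3528,\quad \mu\approx0.4773,\quad \nu\approx0.1323,\quad F_*\approx0.4360.
\]
We need only that $0<h_*^2<w<1/2$, $0<\nu<1$, and $F_*>\nu/w$.

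\begin{lemma}\label{lem:belt}
Every triangle satisfies $F\leq F_*$, with equality only for $u=(h_*^2,w,w)$.
\end{lemma}

\begin{proof}
If $F\geq F_*$, then $D\geq F_*-\nu>0$. Since $D$ vanishes on the boundary of $\mathcal U$, the function $F$ attains a maximum in $\mathcal U$. Consider any maximum point, and put $\kappa=u_1+\nu(1-u_1^2)/D$. By Lemma \ref{lem:concave} and \eqref{eq:jacobian}, the equations $\partial F/\partial\alpha_i=0$ are
\[
\kappa+u_2u_3=u_2+\kappa u_3=u_3+\kappa u_2=\mu.
\]
Subtraction gives $(\kappa-u_2)(1-u_3)=(\kappa-u_3)(1-u_2)=0$. Hence $u_2=u_3=\kappa$ and $\kappa+\kappa^2=w+w^2$. As $\kappa>-1$, we conclude that $\kappa=w$. Thus $u=(t,w,w)$, where
\begin{equation}\label{eq:critical}
(w-t)D=\nu(1-t^2).
\end{equation}
In particular, $t<w$. If $t\leq0$, then
\[
F<D-\nu t=\nu\,\frac{1-wt}{w-t}\leq\frac{\nu}{w}<F_*,
\]
which is impossible at a maximum. So $0<t<w$. Since $D^2=(1-t)(1-2w^2+t)$, squaring \eqref{eq:critical} yields
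\[
\nu^2=\frac{w-t}{1-t}\cdot\frac1{(1+t)^2}\cdot\big[(w-t)(1-2w^2+t)\big].
\]
All three factors are positive and strictly decreasing on $(0,w)$; for the last one, use $w<1-2w^2$. So there is at most one solution in this interval, and $t=h_*^2$ is a solution by the definition of $\nu$.
\end{proof}

\subsection{Summation}

We return to $P$. Let $A$ and $B$ be the means of $D$ over the caps and over the belt, so that $\vol(P)=\frac43(A+B)$. Let $\bar u$ be the mean of $u_1$ over the caps. This is also its mean over the belt, since both families have the same eight bases.

We bound $A$ in two ways. The four angles at each of $a_\pm$ add up to $2\pi$. Hence, if we average the triples $(\alpha_1,\alpha_2,\alpha_3)$ and $(\alpha_1,\alpha_3,\alpha_2)$ over the caps, we get a point $(\pi/2,\beta,\beta)\in\mathcal A$. Put $h=\cot\beta$. By \eqref{eq:dual}, this point has $u=(h^2,h,h)$, so $|h|<1$ and Jensen's inequality gives
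\begin{equation}\label{eq:cap1}
A\leq1-h^2.
\end{equation}
The mean area of the caps is $2\beta-\pi/2$. Hence that of the belt triangles is $\pi-2\beta=2\arctan h$, and in particular $h>0$.

Next, let $q_1,\ldots,q_4$ be the positively oriented link of $a\in\{a_+,a_-\}$. As in \cite{HL,Hoehner}, we express the contribution of its four caps through the diagonals:
\begin{align*}
\sum_{i=1}^4\det(a,q_i,q_{i+1})&=\langle a,(q_1-q_3)\times(q_2-q_4)\rangle
\leq\tfrac12\big(\|q_1-q_3\|^2+\|q_2-q_4\|^2\big)\\
&=\sum_{i=1}^4\big(1-\langle q_i,q_{i+1}\rangle\big)-\tfrac12\|q_1-q_2+q_3-q_4\|^2.
\end{align*}
The last step is Euler's quadrilateral identity. Therefore
\begin{equation}\label{eq:cap2}
A+\bar u\leq1.
\end{equation}

Averaging Lemma \ref{lem:belt} over the belt gives $B\leq F_*+2\mu\arctan h+\nu\bar u$. Write $A+\nu\bar u=(1-\nu)A+\nu(A+\bar u)$, and apply \eqref{eq:cap1} and \eqref{eq:cap2}. We obtain
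\[
A+B\leq\Phi(h):=(1-\nu)(1-h^2)+\nu+F_*+2\mu\arctan h.
\]
The function $\Phi$ is strictly concave on $(0,1)$. By \eqref{eq:family}, the difference $\Phi(h)-f(h)$ is the value of $F_*-F$ at $u=(h^2,w_h,w_h)$. It is therefore nonnegative on $(0,1)$ and zero at $h_*$, so $\Phi'(h_*)=f'(h_*)=0$. Thus $h_*$ is the unique maximum point of $\Phi$, and
\[
\vol(P)\leq\tfrac43\Phi(h)\leq\tfrac43\Phi(h_*)=\tfrac43f(h_*)=V_*.
\]

\subsection{Equality}

We assumed that $\vol(P)\geq V_*$, so all these estimates are equalities. Hence $h=h_*$, each cap has $u=(h_*^2,h_*,h_*)$ by strict concavity, and each belt triangle has $u=(h_*^2,w,w)$.

Write $v_j=v_j(h_*)$. After an orthogonal transformation, $a_+=(0,0,1)$, and its link is $v_0,v_2,v_4,v_6$. For odd $j$, the third vertex of the belt triangle on $v_{j-1}v_{j+1}$ has inner product $w$ with both endpoints, and lies on the side opposite $a_+$. It is therefore $v_j$. By Lemma \ref{lem:graph}, the points $v_1,v_3,v_5,v_7$ are the neighbors of $a_-$. Each has inner product $h_*$ with $a_-$, which forces $a_-=(0,0,-1)$. Thus $P=P(h_*)$. In view of Section \ref{subsec:reduction}, Theorem \ref{thm:10} follows. \qed

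\begin{remark}
The sixteen triangles correspond to genuine facets of $P(h_*)$. Otherwise we could flip a diagonal inside a facet. This would raise the degrees of two vertices with a common neighbor. By Lemma \ref{lem:graph}, one of them would get degree $6$, contrary to Section \ref{subsec:six}.
\end{remark}

\section{Thirty-two vertices}\label{sec:32}

\subsection{The extremal triangle}

Cut each pentagon of the regular dodecahedral tiling of $\Sp$ into five triangles at its center. The resulting tiling $\T_0$ has the same vertices as $Q$. It consists of sixty copies of the triangle $T_0$ with angles $(2\pi/5,\pi/3,\pi/3)$. By \eqref{eq:dual} and \eqref{eq:cos}, this triangle has
\[
u_1=\frac{\sqrt5}{3},\qquad u_2=u_3=\sqrt{\frac{5+2\sqrt5}{15}},\qquad D(T_0)^2=\frac{2(5-\sqrt5)}{45}.
\]
Hence $\vol(Q)\geq10D(T_0)=V_{32}$ by \eqref{eq:tiling}.

\subsection{The global bound}

Let $P\in\mathcal P_{32}$ have $32$ vertices and $\vol(P)\geq V_{32}$. The degree sum of $\T$ is $180$. Label twelve vertices of smallest degree $L$, and the other twenty $H$. Then $d_L\leq60$. Otherwise each vertex labeled $H$ would have degree at least $6$, and the degree sum would exceed $60+120$.

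Define $(\lambda_L,\lambda_H,\lambda_H)=g(T_0)$, $c_H=-1.43204$, and $c_L=C(T_0)-2c_H$. Numerically,
\[
\lambda_L=1.376831\ldots,\qquad\lambda_H=1.386954\ldots,\qquad c_L=-1.42044\ldots.
\]
By construction, $T_0$ is a test triangle for $LHH$. Table \ref{tab:32} covers the other three patterns.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|c}
$XYZ$ & $u$ (exact) & $C$ (rounded) & $c_X+c_Y+c_Z$ (rounded)\\
\hline
$LLL$ & $(0.77547,\ 0.77547,\ 0.77547)$ & $-4.26253$ & $-4.26133$\\
$LLH$ & $(0.7627,\ 0.7627,\ 0.8052)$ & $-4.27324$ & $-4.27292$\\
$HHH$ & $(0.77943,\ 0.77943,\ 0.77943)$ & $-4.29647$ & $-4.29612$
\end{tabular}
\medskip
\caption{Test triangles for thirty-two vertices.}\label{tab:32}
\end{table}

Since $c_L>c_H$, Lemma \ref{lem:labels} gives
\begin{align*}
6\vol(P)&\leq60c_L+120c_H+24\pi\lambda_L+40\pi\lambda_H\\
&=60\Big(C(T_0)+\frac{2\pi}5\lambda_L+\frac{2\pi}3\lambda_H\Big)=60D(T_0)=6V_{32}.
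\end{align*}

\subsection{Equality}

Our assumption on $P$ forces equality. The intercept inequalities in Table \ref{tab:32} are strict. So, by Lemma \ref{lem:labels}, every triangle of $\T$ has pattern $LHH$ and is a copy of $T_0$, with the angle $2\pi/5$ at the vertex labeled $L$. Two triangles with a common edge then have equal angles at each end of that edge, so they are mirror images. Thus $\T$ is determined by any one of its triangles. The same is true of $\T_0$. An orthogonal map taking a triangle of $\T_0$ to one of $\T$ therefore takes $Q$ to $P$. This proves Theorem \ref{thm:32}. \qed

\appendix
\section{Numerical values}

Table \ref{tab:values} lists the values of $D$ and $\alpha$ that \eqref{eq:cos} gives for the test triangles, each to within $10^{-6}$. All slopes lie in $(0,1.4)$, so these values determine each intercept $C$ to within $10^{-5}$. Every comparison of the last two columns of Tables \ref{tab:10} and \ref{tab:32} holds with a margin greater than $3\cdot10^{-4}$.

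For example, $u=(0.2,0.38,0.38)$ gives $g=(0.3444,0.456,0.456)$, $D^2=0.72896$, $\cot\alpha_1=0.0556/D$, and $\cot\alpha_2=\cot\alpha_3=0.304/D$. Hence
\[
C\approx0.853792-0.3444\cdot1.505767-0.912\cdot1.228734\approx-0.78540.
\]

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|ccc}
$N$ & Pattern & $D$ & $\alpha_1$ & $\alpha_2$ & $\alpha_3$\\
\hline
10 & $LLL$ & 0.905906 & 1.356563 & 1.356563 & 1.356563\\
 & $LLM$ & 0.877964 & 1.401932 & 1.401932 & 1.208282\\
 & $LLH$ & 0.831682 & 1.436458 & 1.436458 & 1.070180\\
 & $LMM$ & 0.853792 & 1.505767 & 1.228734 & 1.228734\\
 & $LMH$ & 0.800908 & 1.613223 & 1.211523 & 1.067213\\
 & $MMM$ & 0.855458 & 1.314260 & 1.314260 & 1.314260\\
 & $MMH$ & 0.826601 & 1.369728 & 1.369728 & 1.157352\\
\hline
32 & $LLL$ & 0.358612 & 1.118793 & 1.118793 & 1.118793\\
 & $LLH$ & 0.353579 & 1.172998 & 1.172998 & 1.007125\\
 & $LHH$ & 0.350487 & $2\pi/5$ & $\pi/3$ & $\pi/3$\\
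 & $HHH$ & 0.352833 & 1.117399 & 1.117399 & 1.117399
\end{tabular}
\medskip
\caption{Determinants and angles of the test triangles.}\label{tab:values}
\end{table}

\begin{thebibliography}{9}

\bibitem{AO}
N.~Abrosimov and V.~Ogarko, \emph{Volume maxima and irrational dihedral angles for ideal polyhedra with eight to twelve vertices}, arXiv:2612.24904, 2026.

\bibitem{BH}
J.~D.~Berman and K.~Hanes, \emph{Volumes of polyhedra inscribed in the unit sphere in $E^3$}, Math. Ann. \textbf{188} (1970), 78--84.

\bibitem{Toth}
L.~Fejes T\'oth, \emph{Regular Figures}, Pergamon Press, 1964.

\bibitem{Hoehner}
S.~Hoehner, \emph{On maximum volume polytopes inscribed in the sphere}, arXiv:2611.10777, 2026.

\bibitem{HL}
S.~Hoehner and J.~Ledford, \emph{The maximum volume polytope with nine vertices inscribed in the sphere}, arXiv:2608.04392, 2026.

\bibitem{Luo}
F.~Luo, \emph{Rigidity of polyhedral surfaces}, arXiv:math/0612714, 2006.

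\bibitem{Rivin}
I.~Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. (2) \textbf{139} (1994), 553--580.

\bibitem{Wimmer}
L.~Wimmer, Ph.D. dissertation, 1998. Cited here as reported in \cite{Hoehner,HL}.

\end{thebibliography}

\end{document}
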